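# Optimal finite-time constraints on the spectral form factor from short-range level statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known sum rules tie the spectral form factor, integrated over all times, to the level correlations at zero separation. We determine what short-range statistics imply at finite times, for spectra that follow random matrix theory over a large range of $R$ mean level spacings. The form factor integrated up to a time $T$ with weight $t^{2n}$ differs from its random matrix value by at most $(\pi+o(1))T^{2n}K_\beta(T)/R$. The constant is optimal in all three Dyson classes. At times of order $1/R$ we find the optimal upper and lower envelopes for every $\beta>0$. These results follow from a classification of all limiting shapes of the form factor on the time scale $1/R$. Every shape allowed by positivity and Fourier analysis occurs, even for ergodic ensembles whose full level statistics are exactly those of random matrix theory in every window of length $R$.

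## I. Introduction

Agreement with random matrix theory is a standard signature of quantum ergodicity [1]. It can be tested in energy, through the two-point correlation function $\rho^{(2)}$, or in time, through the spectral form factor $K$. The first test defines the Thouless energy and the second the Thouless time. The two are usually taken to be inversely proportional.

Buijsman, Cheianov and Gritsev [2] observed that short-range statistics constrain the form factor through sum rules,
$$\int_0^\infty[1-K(t)]\,t^{2n}dt=\pi(-1)^n\,\partial_\lambda^{2n}\big[1-\rho^{(2)}(\lambda)\big]_{\lambda=0}.\tag{1}$$
(We have corrected the sign for $n\ge1$.) They argued that these rules can bias the Thouless time, and proposed a probe based on the partial integral of $K$. Winer and Swingle [3] used the rule with $n=0$ to relate an early excess of $K$ to a deficit near the Heisenberg time. Related rules appear in Ref. [4], and Ref. [5] decomposes $K$ by the range of the level spacings. Since Eq. (1) involves all times, it does not say how far $K$ can deviate up to a given time. It also does not say whether further constraints exist.

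In this work we settle both questions, asymptotically in the range $R$ over which random matrix statistics hold. Theorem 1 identifies all limiting shapes of $K$ on the time scale $1/R$. Theorem 2 gives a finite-time form of each rule in Eq. (1), with the optimal error. Theorem 3 gives the optimal envelopes at early times.

The inequalities rest on the extremal functions of Beurling and Selberg [6]. These have been used in the opposite direction, from $K$ to $\rho^{(2)}$, for zeros of the zeta function [7, 8]. Lagarias and Rodgers [9] constructed point processes for that opposite problem. Our main contribution is the converse of the inequalities. A non-negative function need not be the form factor of any ensemble [10], and here we also prescribe correlations of every order. Stationary extensions of a given window law are known to exist [11]. We construct extensions that in addition have a prescribed limiting form factor.

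Sec. II fixes the setting. Sec. III derives the constraints and states the classification, whose converse part is proved in Sec. IV. Sec. V extracts the optimal bounds. Sec. VI applies them to probes for ergodicity, and Sec. VII concludes.

## II. Spectral form factor

An *ensemble* is a translation-invariant random set of levels $\{\lambda_j\}\subset\mathbb R$ with unit density, whose counts in bounded intervals have finite variance. With $\hat f(t)=\int f(\lambda)e^{-i\lambda t}d\lambda$, the form factor is defined by
$$\operatorname{Var}\sum_jf(\lambda_j)=\frac1{2\pi}\int|\hat f(t)|^2K(t)\,dt.\tag{2}$$
Equivalently, $K-1$ is the Fourier transform of $\rho^{(2)}-1$, as in Ref. [2]. In general $K(t)dt$ is an even non-negative measure with bounded mass on unit intervals [12]. By $\int_0^T$ we mean half of the integral over $[-T,T]$.

The reference ensemble is $\mathrm{Sine}_\beta$, with form factor $K_\beta$. It is the limit [13] of $N$ levels on a circle of circumference $N$ with joint density proportional to $\prod_{i<j}|\sin(\pi(\lambda_i-\lambda_j)/N)|^\beta$. The functions $K_1$ and $K_2$ are continuous and at most $1$. The function $K_4$ is continuous apart from integrable logarithmic peaks at $\pm2\pi$, and equals $1$ for $|t|>4\pi$. All three are positive for $t\neq0$ [1].

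We compare a weak and a strong form of agreement over a range $R\geq1$.

- $\mathcal P_R$ consists of the ensembles whose two-point function equals that of $\mathrm{Sine}_\beta$ for $|\lambda|<R$.
- $\mathcal A_R\subset\mathcal P_R$ consists of the ensembles whose levels in every interval of length $R$ have exactly the law of $\mathrm{Sine}_\beta$. We also require that they are ergodic under translations and that $K$ is an ordinary function.

Test functions are smooth and compactly supported. We fix an even function $\chi$ with $0\le\chi\le1=\chi(0)$, positive on $[-1,1]$, and with $\hat\chi\in C_c^\infty(-1,1)$.

## III. Constraints imposed by finite-range level statistics

Consider two ensembles with form factors $K$ and $K_0$, where $K_0$ is a function. Suppose that their two-point functions differ by an integrable $\delta\rho$ on $(-R,R)$. If $S(t)=O(t^{-2})$ and $\hat S$ is supported in $[-R,R]$, then
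$$\int S\,(K-K_0)\,dt=\int_{-R}^R\hat S\,\delta\rho\,d\lambda.\tag{3}$$
This holds by definition for the Schwartz functions $S((1-2\eta)t)\chi(\eta Rt)$, and follows for $S$ by dominated convergence as $\eta\to0$.

Beurling's function $B$ is entire of exponential type $2\pi$. The difference $b=B-\operatorname{sgn}$ satisfies [6]
$$0\le b(x)\le2\Big(\frac{\sin\pi x}{\pi x}\Big)^2,\qquad\int b=1,\qquad b(0^+)=0.$$
Selberg's functions, given for $|t|\ne T$ by
$$S_\pm(t)=1_{[-T,T]}(t)\pm\tfrac12\Big[b\Big(\pm\tfrac{R(T-t)}{2\pi}\Big)+b\Big(\pm\tfrac{R(T+t)}{2\pi}\Big)\Big],$$
are admissible in Eq. (3). They obey $S_-\le1_{[-T,T]}\le S_+$ and $|\hat S_\pm(\lambda)-2\sin(\lambda T)/\lambda|\le2\pi/R$. Put $\Delta(T)=\int_0^T(K-K_0)dt$. Since $K\ge0$,
$$\pm\Big[\Delta(T)-\int_{-R}^R\delta\rho\,\frac{\sin\lambda T}{\lambda}d\lambda\Big]\le\frac\pi R\Big[\int b(x)K_0\Big(T\mp\frac{2\pi x}R\Big)dx+\int_{-R}^R|\delta\rho|\Big].\tag{4}$$

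The Poisson ensemble has $K_0=1$. Every ensemble with a two-point function therefore obeys the finite-time sum rule
$$\Big|\int_0^T(1-K)\,dt-\int_{-R}^R(1-\rho^{(2)})\frac{\sin\lambda T}\lambda d\lambda\Big|\le\frac\pi R\Big[1+\int_{-R}^R|1-\rho^{(2)}|\Big].\tag{5}$$
If $\rho^{(2)}$ is Hölder continuous and tends to $1$, the limit $T\to\infty$ followed by $R\to\infty$ recovers Eq. (1) for $n=0$.

From now on $K_0=K_\beta$. For $\beta=1,2$, Eq. (4) gives
$$|\Delta(T)|\le\pi/R\quad\text{on }\mathcal P_R,\text{ for all }T\text{ and }R.\tag{6}$$

To describe all constraints, we magnify the form factor around a time $T$. We treat two cases.

- **Early times:** $T=0$ and $\beta>0$ is arbitrary. Set $\sigma_R(d\tau)=\pi\beta R\,K(\tau/R)\,d\tau$ and $\sigma_*=|\tau|\,d\tau$.
- **Fixed times:** $T>0$, $\beta\in\{1,2,4\}$ and $(\beta,T)\ne(4,2\pi)$. Set $\sigma_R(d\tau)=K(T+\tau/R)\,d\tau/K_\beta(T)$ and $\sigma_*=d\tau$.

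Let $\mathcal K$ be the set of non-negative tempered measures $\sigma$, even if $T=0$, such that
$$\int\hat g\,d\sigma=\int\hat g\,d\sigma_*\quad\text{for all }g\in C_c^\infty(-1,1).\tag{7}$$
This is the solution set of Krein's extension problem for positive definite distributions [14]. Convergence of measures is vague convergence.

**Theorem 1.** *In both cases the following holds as $R\to\infty$.*

*(a) For any choice of ensembles in $\mathcal P_R$, the measures $\sigma_R$ are relatively compact, and all their limit points lie in $\mathcal K$.*

*(b) For every $\sigma\in\mathcal K$, there are ensembles in $\mathcal A_R$ with $\sigma_R\to\sigma$.*

*Proof of (a).* The measures $\sigma_R^\beta$ of $\mathrm{Sine}_\beta$ itself satisfy
$$\sigma_R^\beta\to\sigma_*,\qquad\sigma_R^\beta([-s,s])\le Cs^p\quad(s,R\ge1).\tag{8}$$
For $T>0$ this holds with $p=1$, by the properties of $K_\beta$ listed above. For $T=0$ it is proved with $p=6$ in Sec. IV B. By Eq. (3), $\int\chi(\tau/s)d\sigma_R=\int\chi(\tau/s)d\sigma_R^\beta$, so $\sigma_R$ obeys a bound of the same form. This gives compactness, and allows us to pass to the limit in $\int\hat g\,d\sigma_R=\int\hat g\,d\sigma_R^\beta$. ∎

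## IV. Absence of further constraints

We now prove part (b). We reweight $\mathrm{Sine}_\beta$ on a long interval, so that its slow Gaussian fluctuations acquire the spectrum $\sigma$. We show that this is almost invisible inside each window. We then join such intervals in a way that restores the window law exactly.

For real test functions $f$ and complex test functions $\phi$, define
$$\xi_R(f)=\sum_jf(\lambda_j/R)-R\!\int\! f,\qquad Z_R(\phi)=R^{-1/2}\operatorname{Re}\sum_j\phi(\lambda_j/R)e^{iT\lambda_j}.$$
The field $Z_R$ is used only for $T>0$. Let $X_R=\xi_R$ if $T=0$ and $X_R=Z_R$ if $T>0$. Put $V_\sigma(f)=c\int|\hat f|^2d\sigma$, with $c=1/(2\pi^2\beta)$ if $T=0$ and $c=K_\beta(T)/(4\pi)$ if $T>0$. On $\mathcal P_R$, Eq. (2) gives
$$\mathbb E\,X_R(f)^2=V_{\sigma_R}(f)+o(1).\tag{9}$$
For $T>0$ the error consists of the squared mean and of cross terms between the frequencies $\pm T$. The cross terms vanish in the limit because the mass of $K$ on unit intervals is bounded uniformly on $\mathcal P_R$, by Eq. (3) for translates of $\chi$.

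Let $\mathcal H$ be the completion of the real test functions in the norm
$$\|f\|^2=\frac1{2\pi^2\beta}\int|\hat f(\tau)|^2|\tau|\,d\tau.$$
For a real test function $\psi$, let $\tilde\psi\in\mathcal H$ have Fourier transform $-i\pi\beta\operatorname{sgn}(\tau)\hat\psi(\tau)$. The $\tilde\psi$ are dense in $\mathcal H$, and $(\tilde\psi,f)=\int\psi f'$.

In subsections A and B, expectations refer to $\mathrm{Sine}_\beta$ unless the circle is specified.

### A. Integration by parts

We use the loop equation, a standard route to central limit theorems for log-gases [15]. Here we apply it with vector fields that vanish on a window, so that it holds conditionally on all levels in that window. Write $\nabla_v=\sum_jv(\lambda_j)\partial_j$.

**Lemma 1.** *Let $W$ be a compact interval or empty. Let $\psi$ be supported outside $W$, and put $v=\psi(\cdot/R)$. Let $G$ be a function of the levels in $RW$ with $|G|\le1$. Let $\Phi$ be a smooth bounded function, with bounded gradient, of finitely many values of $\xi_R$ and $Z_R$. For every real test function $f$, uniformly in $G$,*
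$$\big|\mathbb E\,G\,[\nabla_v\Phi-\xi_R(f)\Phi]\big|\le\sup|\Phi|\,\big(\|f-\tilde\psi\|+O(R^{-1/2})\big).\tag{10}$$
*Moreover,*
$$\mathbb E\,\xi_R(f)^2\le\|f\|^2+CR^{-1}\sup_\tau(1+|\tau|)^6|\hat f(\tau)|^2.\tag{11}$$

*Proof.* Work first on the circle. For $q\in(2\pi/N)\mathbb Z$, let $p_q=\sum_je^{iq\lambda_j}$ and $\kappa(q)=\mathbb E|p_q|^2/N$. Jiang and Matsumoto [16, Corollary 2(a)] prove that
$$|\kappa(q)-q/(\pi\beta)|\le C_\beta q^2\qquad(0<q\le\pi).\tag{12}$$
The Fejér kernel is non-negative, so $\sum_q(1-|q-a|/\pi)_+|p_q|^2$ is largest, among lattice points $a$, at $a=0$. Together with Eq. (12), this shows that $N^{-1}\sum\kappa(q)$ over any unit interval of $q$ is bounded uniformly.

Invariance of the integral under the flow of $v$ gives $\mathbb E\nabla_v\Phi=-\mathbb E[\Phi\operatorname{div}v]$, where
$$\operatorname{div}v=\sum_jv'(\lambda_j)+\frac{\pi\beta}N\sum_{i<j}[v(\lambda_i)-v(\lambda_j)]\cot\frac{\pi(\lambda_i-\lambda_j)}N.$$
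For $v=e^{iq\lambda}$ with $q>0$, define $r_q$ by $\operatorname{div}v=i(\pi\beta p_q+r_q)$. The choices $\Phi=\bar p_q$ and $\Phi=\overline{\operatorname{div}v}$ give
$$\mathbb E[\bar p_q\operatorname{div}v]=iqN,\qquad\mathbb E|\operatorname{div}v|^2=Nq^2+\frac{4\pi^2\beta}{N^2}\,\mathbb E\sum_{i<j}\frac{\sin^2[q(\lambda_i-\lambda_j)/2]}{\sin^2[\pi(\lambda_i-\lambda_j)/N]}.$$
Expanding the last ratio in Fourier modes, we find
$$\frac{\mathbb E|r_q|^2}N=\Big(1-\frac\beta2\Big)q^2+\pi^2\beta^2\Big[\kappa(q)-\frac q{\pi\beta}\Big]+\frac{2\pi\beta}N\sum_{0<q'<q}(q-q')\kappa(q').$$
This is at most $Cq^2$ for $q\le\pi$, and at most $C[q^2+\kappa(q)]$ otherwise.

Now take $v=\psi(\cdot/R)$, and put $r_{-q}=\bar r_q$. Then
$$\operatorname{div}v+\xi_R(f)=\frac RN\sum_{q\ne0}\Big[\widehat{(f-\tilde\psi)}(Rq)\,p_q+i\operatorname{sgn}(q)\hat\psi(Rq)\,r_q\Big].$$
Terms with different $q$ are orthogonal by translation invariance. By the bounds above, the $L^2$ norm is at most $\|f-\tilde\psi\|+O(R^{-1/2})$ as $N\to\infty$. The same computation with $\psi=0$, and Fatou's lemma, give Eq. (11).

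If $G$ is a smooth function of linear statistics supported in $RW$, then $\nabla_vG=0$. Apply the integration by parts to $G\Phi$ and let $N\to\infty$. All linear statistics involved have bounded second moments, so Eq. (10) follows. General $G$ follow by approximation in $L^2$. ∎

### B. Gaussian fluctuations and locality

**Lemma 2.** *For $T>0$, $Z_R(\phi)$ converges in law to a centred Gaussian with variance $V_{\sigma_*}(\phi)=\frac12K_\beta(T)\int|\phi|^2$.*

*Proof.* We use cumulants, as in Ref. [17]. The mean and variance converge. Let $F(\lambda)=\operatorname{Re}[\phi(\lambda/R)e^{iT\lambda}]$. We must show that the $k$-th cumulant of $\sum F(\lambda_j)$ is $o(R^{k/2})$ for $k\ge3$.

This cumulant is a finite combination of integrals of $n$-point cluster functions against powers of $F$, with $n\le k$. The cluster functions are sums of cyclic products of kernels $\mathsf S$, $\mathsf D=\mathsf S'$ and $\mathsf I$. Apart from intervening factors $\mathsf S$, the factors $\mathsf D$ and $\mathsf I$ alternate [1].

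- For $\beta=1,2$, $\mathsf S=\sin(\pi x)/(\pi x)$. Only $\mathsf S$ occurs for $\beta=2$, while $\mathsf I=\int_0^x\mathsf S-\frac12\operatorname{sgn}x$ for $\beta=1$.
- For $\beta=4$, $\mathsf S=\sin(2\pi x)/(2\pi x)$ and $\mathsf I=\int_0^x\mathsf S$.

All these kernels are $O(1/(1+|x|))$, except that $\mathsf I$ contains the extra term $\frac14\operatorname{sgn}x$ for $\beta=4$. For $\beta=1,2$ the cumulant is therefore $O(R\ln^kR)$.

For $\beta=4$, a cycle with $l$ factors $\mathsf I$ contributes $O(R^{\max(l,1)}\ln^kR)$, and $2l\le n\le k$. Only $k=n=2l$ remains, where the cycle has no factor $\mathsf S$. It suffices to show that, uniformly in $x$ and $y$,
$$\iint\mathsf I(x-u)F(u)\,\mathsf D(u-v)\,F(v)\mathsf I(v-y)\,du\,dv=O(R^{1/2}),$$
because the remaining integrations give $O((R\ln R)^{l-1})$.

Convolution with $\mathsf D$ has the bounded symbol $d(t)=\frac{it}21_{|t|<2\pi}$. Replacing $\mathsf I$ by $\frac14\operatorname{sgn}$ therefore costs $O(R^{1/2})$. Write $F(v)\operatorname{sgn}(v-y)=\operatorname{Re}[a(v)e^{iTv}]$. The total variation of $a$ is bounded, so $|\hat a(t)|\le C/|t|$. Since $T\ne2\pi$, we have $|d(T+t)-d(T)|\le C\min(|t|,1)$. Hence $\mathsf D$ multiplies $ae^{iTv}$ by $d(T)$, up to an error $O(1)$ in $L^2$, which again costs $O(R^{1/2})$. As $d(T)$ is imaginary, what is left is the integral of $e^{2iTu}$ against a function of bounded variation. This is $O(1)$. ∎

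The next lemma says that the complete configuration in a window carries no information about the limiting field beyond the values of that field in the window.

**Lemma 3.** *Let $W$ be a compact interval inside an open interval $W'$. Let $G_R$ be functions of the levels in $RW$ with $|G_R|\le1$. Every sequence $R\to\infty$ has a subsequence along which $(G_R,X_R)$ converges in finite-dimensional law to some $(G,X)$. The field $X$ is centred Gaussian with variance $V_{\sigma_*}$. Moreover, $\mathbb E[G|X]$ depends only on the $X(f)$ with $f$ supported in $W'$.*

*Proof.* By Eqs. (9) and (11), we can extract a joint limit $(G,\xi,Z)$. The fields $\xi$ and $Z$ extend to continuous linear maps from $\mathcal H$ and $L^2(\mathbb R)$ to square-integrable random variables. We have
$$\nabla_v\xi_R(f)=\int\psi f'+R^{-1}\xi_R(\psi f'),\qquad\nabla_vZ_R(\phi)=Z_R(iT\psi\phi+\psi\phi'/R).$$
Let $R\to\infty$ and then $f\to\tilde\psi$ in Eq. (10). For $\psi$ supported outside $W$, we obtain
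$$\mathbb E\,G\,[\nabla_\psi\Phi-\xi(\tilde\psi)\Phi]=0,\tag{13}$$
where $\nabla_\psi$ is the derivation with $\nabla_\psi\xi(f)=(\tilde\psi,f)$ and $\nabla_\psi Z(\phi)=Z(iT\psi\phi)$.

If $G$ is replaced by $1$, every $\psi$ is allowed. Taking $\Phi=e^{is\xi(f)}$ and $\tilde\psi\to f$ gives $\partial_s\mathbb E\Phi=-s\|f\|^2\mathbb E\Phi$. Thus $\xi(f)$ is Gaussian with variance $\|f\|^2$. By Lemma 2, $Z$ is a complex white noise.

For a centred Gaussian $Y$, put $\mathcal E(Y)=e^{Y-\mathbb EY^2/2}$, and define
$$u(f,\phi)=\mathbb E\big[G\,\mathcal E(\xi(f))\,\mathcal E(Z(\phi))\big].$$
Both fields have Gaussian tails, so Eq. (13) extends to these exponentials by truncation. It then states that $u(f-s\tilde\psi,e^{isT\psi}\phi)$ has zero derivative in $s$. Hence
$$u(f,\phi)=u(f-\tilde\psi,\,e^{iT\psi}\phi).\tag{14}$$

The exponentials $\mathcal E(X(f))$ span a dense subspace of $L^2$ [18]. It therefore suffices to show that $\mathbb E[G\,\mathcal E(X(f))]$ is unchanged when $f$ is projected orthogonally onto some closed subspace of the closure of $C_c^\infty(W')$.

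*Case $T=0$.* By Eq. (14), $u(f,0)$ is unchanged by projection onto the orthogonal complement of the allowed $\tilde\psi$. Let $f$ lie in this complement. The distribution with Fourier transform $i\tau\hat f$ is then supported in $W$, so $\tau\hat f$ is entire. It vanishes at $0$ because $\|f\|<\infty$. Thus $f$ is a distribution supported in $W$. Mollification approximates it in $\mathcal H$ by elements of $C_c^\infty(W')$.

*Case $T>0$.* With $G$ replaced by $1$, Eq. (14) gives $u(\tilde\psi,\phi)=u(0,e^{iT\psi}\phi)=1$ for all $\psi$. Hence $\xi$ and $Z$ are independent. The Wiener–Itô expansion [18] of $\mathbb E[G|\xi,Z]$ in $Z$ now gives
$$u(f,\phi)=\sum_{k,l\geq0}\int\mathbb E\big[\mathcal E(\xi(f))\gamma_{kl}(x)\big]\prod_{j\le k}\phi(x_j)\prod_{j>k}\bar\phi(x_j)\,d^{k+l}x.$$
Here $\gamma_{kl}$ is square integrable jointly in $x$ and $\xi$, and is symmetric in each group of variables. Comparing kernels in Eq. (14), for almost every $x$,
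$$\mathbb E\gamma_{kl}(x)=e^{iT\sum_j\pm\psi(x_j)}\,\mathbb E\big[\mathcal E(-\xi(\tilde\psi))\gamma_{kl}(x)\big],\tag{15}$$
with the sign $+$ for $j\le k$.

Fix $\psi_1\in C_c^\infty(-1,1)$ equal to $\pi/T$ near $0$. Its dilates $\psi_1(2^j\cdot)$ have equal norms and tend weakly to zero in $\mathcal H$. Their averages $\psi_n$ over $0\le j<n$ therefore tend to zero in norm, and each equals $\pi/T$ near $0$. The rational translates and dilates of the $\psi_n$ form a countable family. For almost every $x$, Eq. (15) thus holds for all allowed members at once.

Suppose the coordinates of such an $x$ are distinct and $x_j\notin W$. Choose members that equal $\pi/T$ at $x_j$, vanish at the other coordinates, and have norms tending to zero. Eq. (15) gives $\mathbb E\gamma_{kl}(x)=-\mathbb E\gamma_{kl}(x)$. Hence $u(0,\phi)=u(0,1_W\phi)$, as required. ∎

We can now prove Eq. (8) for $T=0$. The bound follows from Eq. (11) with $f(x)=sf_0(sx)$, where $|\hat f_0|\ge1$ on $[-1,1]$. The Gaussian limit, Fatou's lemma and Eq. (11) give $\mathbb E\xi_R(f)^2\to\|f\|^2$ for every $f$. This identifies every limit point of $\sigma_R^\beta$ as $\sigma_*$.

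### C. Restoring the window law exactly

The following construction refines the Markov extension of Ref. [11]. Cut the line into blocks of length $R/m$. Let $\mu$ be the law of $m+1$ consecutive blocks under $\mathrm{Sine}_\beta$. A *word* is a configuration on $m+\ell$ consecutive blocks. It contains $\ell$ *windows* of $m+1$ blocks.

**Lemma 4.** *Let $Q$ be a measure on words whose window marginals satisfy $Q_j\le\theta\mu$ for $j=1,\dots,\ell$, with $\theta<1$. There is an ensemble in $\mathcal A_R$ with the following property. On an event whose probability is the total mass of $Q$, the origin lies in a word distributed according to $Q$, at an independent uniform position in its first $\ell$ blocks.*

*Proof.* We define a Markov chain whose states each display $m+1$ blocks.

- A *word state* $(w,j)$ displays window $j$ of $w$ and has weight $Q(dw)/\ell$.
- A *filler state* $y$ displays $y$. These states have weight $\mu-\ell^{-1}\sum_jQ_j\ge(1-\theta)\mu$.

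Under the total weight, the display has law $\mu$.

For $j<\ell$, the chain moves from $(w,j)$ to $(w,j+1)$. The *exit* states are the fillers and the states $(w,\ell)$. The *entry* states are the fillers and the states $(w,1)$. From an exit state, the chain draws an entry state from the weight, conditioned on its first $m$ blocks being the last $m$ blocks now displayed.

Let $\bar\mu$ be the law of $m$ consecutive blocks, and $\bar Q_j$ the marginal of $Q$ on the overlap of windows $j$ and $j+1$. The last $m$ blocks of exit states have the measure $\bar\mu-\ell^{-1}\sum_{j<\ell}\bar Q_j$. So do the first $m$ blocks of entry states. The transition is therefore well defined, and the weight is invariant.

Run the stationary chain in both directions. Successive displays overlap consistently, so they define a spectrum in which every window has law $\mu$. Shift it by a uniform fraction of a block. The result is translation invariant, and every interval of length $R$ lies inside a window. This proves everything except ergodicity and the regularity of $K$.

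For these we use the Dobrushin–Lanford–Ruelle equations [19]. They state that the levels of $\mathrm{Sine}_\beta$ in a bounded interval, given their number and all other levels, have an almost everywhere positive density. Apply this to two adjacent blocks. It follows that, given $m$ blocks, the next one is almost surely empty with positive conditional probability.

The transition from an exit state to the fillers dominates $1-\theta$ times the conditional law of $\mu$. Hence almost every state leads to the empty filler, which returns to itself in one step with positive probability. The chain thus has an accessible aperiodic atom. It converges to equilibrium in total variation [20], and its remote past is trivial.

This gives ergodicity. By the Wold decomposition, it also shows that every centred linear statistic, sampled at block spacing, has an absolutely continuous spectral measure. That measure is the periodization of $|\hat f|^2K/2\pi$, so $K$ is a function. ∎

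### D. Proof of Theorem 1(b)

**Step 1: regularization.** By a diagonal argument, it suffices to treat a dense subset of $\mathcal K$. We may assume that, for some $\epsilon>0$,
$$\sigma=\sigma_*+\nu,\qquad\sigma\ge\epsilon\sigma_*,\qquad|\nu|(\mathbb R)<\infty,\qquad\hat\nu=0\text{ on }(-1-\epsilon,1+\epsilon).$$
To see this, contract $\sigma$ by a factor slightly below $1$, normalized so that $\sigma_*$ is unchanged. This enlarges the interval in Eq. (7). Then replace $\sigma$ by $\sigma_*+(1-\epsilon)\chi(\epsilon\tau)(\sigma-\sigma_*)$ with $\epsilon$ small.

**Step 2: change of the Gaussian field.** Fix $m>2/\epsilon$ and an integer $\ell$. Put $M=1+\ell/m$ and $\Lambda=(-1,M+1)$.

For $f$ supported in $\Lambda$ and all $\tau$, we have $|\hat f(\tau)|^2\le|\Lambda|\int|f|^2\le C_\Lambda V_{\sigma_*}(f)$. For $T=0$, the last inequality holds because the frequencies $|\tau|<1/|\Lambda|$ carry at most a fraction $1/\pi$ of $\int|\hat f|^2$.

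The form $V_\sigma-V_{\sigma_*}=c\int|\hat f|^2d\nu$ is thus an integral of uniformly bounded forms of rank at most two. It is trace class relative to $V_{\sigma_*}$, and $V_\sigma\ge\epsilon V_{\sigma_*}$. By the Feldman–Hájek theorem [18], the Gaussian field on $\Lambda$ with variance $V_\sigma$ has a density $\Psi(X)$ with respect to $X$.

The two forms agree on every open interval $W'\subset\Lambda$ of length at most $1+\epsilon$. Therefore
$$\mathbb E\big[\Psi\,\big|\,X(f):\operatorname{supp}f\subset W'\big]=1.\tag{16}$$

**Step 3: change of the ensemble.** Given $0<\delta<1$, choose a bounded continuous function $\Psi_\delta\ge0$ of finitely many $X(f)$ with $\mathbb E|\Psi-\Psi_\delta|\le\delta$. Weight $\mathrm{Sine}_\beta$ by $\Psi_\delta(X_R)$ and restrict it to $[0,MR]$. This defines a measure $Q^0$ on words. Let $\varrho_j$ be the density of its $j$-th window marginal with respect to $\mu$.

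Apply Lemma 3 with $G_R=\operatorname{sgn}(\varrho_j-1)$. Along subsequences,
$$\mathbb E|\varrho_j-1|=\mathbb E\,G_R[\Psi_\delta(X_R)-1]\to\mathbb E\,G(\Psi_\delta-\Psi)+\mathbb E\,G(\Psi-1).$$
The last term vanishes by Lemma 3 and Eq. (16). Hence $\limsup_R\mathbb E|\varrho_j-1|\le\delta$. Define
$$Q=(1-\delta)\prod_{j=1}^\ell\min(1,1/\varrho_j)\;Q^0.$$
Then $Q_j\le(1-\delta)\mu$. The mass of $Q^0-Q$ is at most $\delta$ times that of $Q^0$, plus $\sum_j\mathbb E(\varrho_j-1)_+$. In total this is at most $(\ell+2)\delta+o(1)$. Lemma 4 now provides an ensemble in $\mathcal A_R$.

**Step 4: its form factor.** Suppose the origin is at position $Rx$ in a word. Then $X_R(f)$ is the statistic of that word with test function $e^{-iTRx}f(\cdot-x)$. This function is supported in $(0,M)$, except for a fraction at most $C_fm/\ell$ of the positions.

The form $V_\sigma$ is invariant under translations and constant phases. Under $Q^0$, the characteristic function of this statistic is therefore within $\delta+o(1)$ of $e^{-V_\sigma(f)/2}$. The convergence is uniform in the phase, which ranges over a compact set in a two-dimensional space of test functions. Averaging over $x$, we obtain for the new ensemble
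$$\limsup_{R\to\infty}\big|\mathbb Ee^{iX_R(f)}-e^{-V_\sigma(f)/2}\big|\le C_fm/\ell+C\ell\delta.$$

Let $\delta\to0$, then $\ell\to\infty$, and diagonalize. This gives ensembles in $\mathcal A_R$ for which $X_R(f)$ tends to a centred Gaussian of variance $V_\sigma(f)$, for a countable dense set of $f$.

Each $f$ is a finite sum of functions $f_i$ supported in intervals shorter than $1$. Each $X_R(f_i)$ has exactly its $\mathrm{Sine}_\beta$ law, so it converges in law and in second moment. The variables $X_R(f)^2$ are thus uniformly integrable, and $V_{\sigma_R}(f)\to V_\sigma(f)$ by Eq. (9). By part (a) and its polynomial bound, every limit point of $\sigma_R$ equals $\sigma$. ∎

## V. Illustrations

### A. Sum rules at fixed times

**Theorem 2.** *Let $\beta\in\{1,2,4\}$ and $T>0$, with $(\beta,T)\ne(4,2\pi)$. For every integer $n\ge0$ and each sign,*
$$\lim_{R\to\infty}R\,\sup\Big[\pm\int_0^T(K-K_\beta)\,t^{2n}dt\Big]=\pi\,T^{2n}K_\beta(T).$$
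*The supremum may be taken over either $\mathcal P_R$ or $\mathcal A_R$.*

*Proof.* For $n=0$, the upper bound is Eq. (4) with $\delta\rho=0$. For the lower bound, Eq. (3) with $S=S_\pm$ gives, on $\mathcal A_R$,
$$\pm R\,\Delta(T)=\tfrac12K_\beta(T)\int b(\mp\tau/2\pi)\,(\sigma_R^\beta-\sigma_R)(d\tau).$$
For $0<\eta<1$, the comb $\sigma=2\pi\sum_{k\in\mathbb Z}\delta_{\mp2\pi(k+\eta)}$ lies in $\mathcal K$ by Poisson summation. Realize it by Theorem 1(b). The growth bound with $p=1$ controls the tails, so the right-hand side tends to
$$\pi K_\beta(T)\Big[1-\sum_kb(k+\eta)\Big].$$
The sum vanishes as $\eta\downarrow0$.

For $n\ge1$, the integral equals $T^{2n}\Delta(T)-2n\int_0^Tt^{2n-1}\Delta(t)dt$. By Eq. (4), $\sup_t|\Delta(t)|\to0$ uniformly on $\mathcal P_R$. For $\beta=4$ this uses the integrability of the peak. The odd extension of $\Delta$ has no Fourier spectrum in $(-R,R)$. By Bohr's inequality [21], it has a primitive bounded by $(\pi/2R)\sup|\Delta|$. One more integration by parts shows that the second term is $o(1/R)$. ∎

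Theorem 2 also covers the orthogonal class with $n\ge1$, where the integrals in Eq. (1) diverge.

### B. Early times

Given $\tau>0$, put $s=\tau/2$. In terms of Bessel functions, define $P$, $w$ and $w_0$ as follows.

- If $J_0(s)J_1(s)>0$, let
$$P(x)=J_0(s)\,xJ_1(x)-sJ_1(s)J_0(x),\qquad w=\frac2{J_0^2+J_1^2},\qquad w_0=0.$$
- Otherwise, let
$$P(x)=J_1(s)\,xJ_0(x)-sJ_0(s)J_1(x),\qquad w=\frac2{J_1^2-J_0J_2},\qquad w_0=-\frac{2J_0(s)}{J_2(s)}.$$

Let $x_k$ be the positive zeros of $P$, one of which is $s$. Set
$$U_-(\tau)=4w_0+4\sum_{x_k<s}w(x_k),\qquad U_+(\tau)=U_-(\tau)+4w(s).$$

**Theorem 3.** *Let $\beta>0$ and $\tau>0$. As $R\to\infty$, the supremum and the infimum of*
$$\pi\beta R^2\int_0^{\tau/R}K(t)\,dt$$
*tend to $U_+(\tau)$ and $U_-(\tau)$. This holds over both $\mathcal P_R$ and $\mathcal A_R$. The value for $\mathrm{Sine}_\beta$ tends to $\tau^2/2$.*

The quantity in the theorem is $\frac12\sigma_R([-\tau,\tau])$. Theorem 1 thus reduces the claim to an extremal problem on $\mathcal K$. This problem belongs to the theory of Refs. [8, 22], and the quadrature below is of the type in Ref. [23]. We include a direct derivation.

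*Proof.* The function $J_1/J_0$ has positive imaginary part in the upper half plane. So do $-h/z$ and $z/h$ for $h>0$. It follows that all zeros of $P$ are real. We claim that
$$\int_0^\infty F(x)\,x\,dx=w_0F(0)+\sum_kw(x_k)F(x_k)\tag{17}$$
for real even $F$ with $\hat F\in C_c^\infty(-2,2)$.

Let $\tilde P$ be $P$ with $J_\nu(x)$ replaced by $Y_\nu(x)$. Split $zF=g_++g_-$, where $g_\pm=zF\,(P\pm i\tilde P)/(2P)$. Rotate the principal-value integral of $g_\pm$ onto the ray $\pm i(0,\infty)$. The Hankel asymptotics show that large arcs passing between the zeros do not contribute. On the rays, $(P\pm i\tilde P)/P$ is imaginary, and the two integrals cancel.

Each pole $x_k$ contributes $-\pi x_kF(x_k)\tilde P(x_k)/P'(x_k)$. The Wronskian $J_1Y_0-J_0Y_1=2/(\pi x)$ turns this into $w(x_k)F(x_k)$, with $w(x_k)>0$. The same computation shows that the zeros are simple. The quarter circles at the origin contribute $-\frac\pi2F(0)\lim_{z\to0}z^2\tilde P/P=w_0F(0)$, with $w_0\geq0$. This proves Eq. (17). Consequently,
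$$\sigma^{(\tau)}=8w_0\delta_0+4\sum_kw(x_k)(\delta_{2x_k}+\delta_{-2x_k})\in\mathcal K.$$

Next we use the Markov–Stieltjes construction [24] in the variable $y=x^2$. The function $\Pi(y)=P(\sqrt y)^2$ is entire of order $1/2$. Its zeros, the *nodes*, are double at each $x_k^2$. In the second case there is also a simple node at $0$. Define
$$H_\pm(y)=\frac{\Pi(y)}{y-s^2}\sum\Big(\text{principal parts of }\frac{y-s^2}{\Pi(y)}\Big).$$
The sum runs over the nodes $y\le s^2$ for $H_+$, and over the nodes $y<s^2$ for $H_-$.

Truncate the Hadamard product of $\Pi$ after finitely many nodes. Then $H_\pm$ become the polynomials of least degree that equal $1$ at the selected nodes and $0$ at the others, with zero derivative at all positive nodes except $s^2$. Rolle's theorem accounts for all zeros of their derivatives. This gives $H_+\ge1_{[0,s^2]}$ and $H_-\le1_{[0,s^2)}$ on $y\ge0$. These inequalities survive the removal of the truncation.

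The functions $H_\pm(x^2)$ have exponential type at most $2$ and are $O(|x|^{-3})$. By Eq. (7) for $\chi(\cdot/a)$, every $\sigma\in\mathcal K$ satisfies $\sigma([-a,a])\le Ca^2$ for $a\ge1$. The approximation used for Eq. (3) then shows that $\int H_\pm(\tau'^2/4)\,\sigma(d\tau')$ is the same for all $\sigma\in\mathcal K$. Evaluating it on $\sigma^{(\tau)}$ gives
$$U_-(\tau)\le\tfrac12\sigma((-\tau,\tau))\le\tfrac12\sigma([-\tau,\tau])\le U_+(\tau).$$
Theorem 1(a) turns this into the asserted bounds.

The functions $U_\pm$ are continuous. Within each case, the nodes and weights vary continuously. At a zero of $J_0$, both cases give the same measure. At a zero of $J_1$, the smallest node of the first case tends to $0$ with weight tending to $2=w_0$. Realizing $\sigma^{(\tau')}$ by Theorem 1(b), with $\tau'\uparrow\tau$ or $\tau'\downarrow\tau$, shows that both bounds are approached within $\mathcal A_R$. ∎

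Let $j_0\approx2.405$ be the first zero of $J_0$. For $\tau\le2j_0$ the envelopes are
$$U_-(\tau)=0,\qquad U_+(\tau)=\frac8{J_0(\tau/2)^2+J_1(\tau/2)^2},$$
and $U_->0$ beyond this point. An ensemble that is exactly $\mathrm{Sine}_\beta$ in every window of length $R$ can therefore lack the ramp, to leading order, until $t=2j_0/R\approx4.81/R$, but no longer. The same threshold governs band-limited minorants of a disc [25].

## VI. Probes for ergodicity

The probe proposed in Ref. [2] is
$$\rho^{(2)}(0,0|T)=1-\frac1\pi\int_0^T(1-K)\,dt.$$
For $\beta=1,2$, Eq. (6) shows that on $\mathcal P_R$ it lies within $1/R$ of its random matrix value at all times, whatever the correlations beyond range $R$. By Theorem 2, the largest possible deviation is $[K_\beta(T)+o(1)]/R$. At the Heisenberg time in the unitary class,
$$|\rho^{(2)}(0,0|2\pi)|\le1/R,$$
and the constant $1$ cannot be lowered. A deviation $d$ of the probe thus certifies, for $\beta=1,2$, that the two-point function departs from random matrix theory within any range larger than $1/d$.

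The Thouless time behaves differently. Define it as the time after which $K$ stays within a fixed relative tolerance, smaller than $1$, of $K_\beta$. Fix any $T>0$ covered by Theorem 2, and realize the comb with teeth at the odd multiples of $\pi$. For every $0<a<\pi$, the average of $K$ over $|t-T|\le a/R$ then tends to zero. The Thouless time of these ensembles exceeds $T$, which may be larger than the Heisenberg time, while their Thouless energy is at least $R\to\infty$. Inverse proportionality of the two scales is therefore not a general property of spectra.

It does hold as a bound after integration. Since $U_+-U_-=2\pi\tau+O(1)$, the relative deviation of $\int_0^{\tau/R}K$ from its random matrix value is at most $4\pi/\tau+O(\tau^{-2})$ in the limit $R\to\infty$. Likewise, Eq. (6) fixes the average of $K$ over any time interval of length $\Delta t$ to within $2\pi/(R\,\Delta t)$. The range $R$ thus sets the time resolution at which the form factor is universal.

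## VII. Discussion and conclusions

We have replaced the infinite-time sum rules of Ref. [2] by finite-time rules with optimal errors. We have also classified the limiting shapes of the form factor on the time scale $1/R$. The classes $\mathcal P_R$ and $\mathcal A_R$ have the same limiting shapes. At this order, prescribing all higher correlations within range $R$ adds no constraint to those from the two-point function.

The inequalities (4)–(6) hold for every $R$, whereas optimality is established only as $R\to\infty$. The extremal ensembles are point processes, and we do not claim that they arise from local Hamiltonians. Physical spectra, such as those of Ref. [3], follow random matrix theory only approximately at short range. For them the full form of Eq. (4) applies.

At fixed times, the restriction to $\beta=1,2,4$ enters only through the regularity of $K_\beta$ and Lemma 2. Establishing these for other values of $\beta$ would extend Theorem 1 at fixed times accordingly.
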